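# Weight-Four Cluster Polylogarithms in Finite Type and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golden, Paulos, Spradlin and Volovich found, in a few small cluster algebras, that the non-classical cluster polylogarithms of weight four are spanned by $A_2$ functions and the Stasheff local ones by $A_3$ functions. We prove both statements for every cluster algebra of type $A_n$, $D_n$ or $E_n$, and compute the dimensions of the two spaces. For an arbitrary quiver we determine exactly which sums of $A_2$ functions are local. This criterion yields a 32-term local function on the five-punctured sphere which is not a combination of $A_3$ functions. The conjecture that $A_3$ functions suffice for general cluster algebras is therefore false.

## 1 Introduction

The cobracket of the two-loop MHV amplitudes of $\mathcal N=4$ Yang-Mills theory is built from cluster $\mathcal X$-coordinates [1]. This led the authors of [2] to define cluster polylogarithms of weight four and to single out two of them, attached to the algebras $A_2$ and $A_3$. By linear algebra they found that $A_2$ functions span all non-classical cluster functions of $A_2$, $A_3$, $A_4$ and $D_4$. They conjectured that $A_3$ functions span the Stasheff local ones, both for $\mathrm{Gr}(4,n)$ and for general cluster algebras.

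Harrington and Spradlin carried out the computation for $E_6$ [3]. Golden and McLeod used the completeness of $A_2$ functions as a working hypothesis, noting that it was unproven beyond $E_6$ and its subalgebras [4]. Related function spaces are understood in type $A$. A basis of all polylogarithms with cluster alphabet was given in [5]. Matveiakin and Rudenko [6] classified those obeying a strong form of cluster adjacency [7], a class which contains the $A_3$ function but not the $A_2$ function.

In this paper we establish three results. Throughout, a function is identified with the $\Lambda^2\mathrm B_2$ component of its cobracket, so we work modulo classical functions and products.

**(A)** *For every cluster algebra of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$, the weight-four cluster functions are spanned by $A_2$ functions, and the local ones are spanned by $A_3$ functions.* The dimensions are given in eq. (4.8). For $E_8$ they are 5408 and 3003.

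**(B)** *For every quiver, including those of $\mathrm{Gr}(4,n)$, a combination of $A_2$ functions is local if and only if the corresponding combination of five-term relations cancels term by term.*

**(C)** *The rank-nine cluster algebra of the five-punctured sphere has a local cluster function which is not a combination of $A_3$ functions.*

The proof of (A) is a uniform reduction to rank at most four. For the base cases it uses published computations, stated in section 4.5. The proofs of (B) and (C) use no machine computation. We do not settle the spanning conjectures for $\mathrm{Gr}(4,n)$ with $n\ge8$.

Section 2 fixes the definitions, and section 3 interprets the $A_2$ function as an area and proves (B). Sections 4 and 5 prove (A) and (C). The counting data are collected in the appendix.

## 2 Cluster polylogarithm functions

### 2.1 Cluster $\mathcal A$- and $\mathcal X$-coordinates

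Let $Q$ be a quiver on $n$ vertices without loops or 2-cycles, and put $b_{ij}=\#(j\to i)-\#(i\to j)$. We use principal coefficients. The $\mathcal X$-coordinates of any seed are then algebraically independent, and they generate a field $K$ which does not depend on the seed. Mutation at $k$ reads
$$a_ka_k'=M_++M_-,\qquad x_k=\frac{M_+}{M_-}=\prod_i a_i^{b_{ik}},\qquad x_k'=\frac1{x_k},\qquad x_j'=x_j\,x_k^{[b_{kj}]_+}(1+x_k)^{-b_{kj}}.\tag{2.1}$$
We call $(a_k,a_k')$ the *exchange pair* of $x_k$, and the variables in $M_\pm$ its *neighbors*. Two cluster variables are *compatible* if some seed contains both. Freezing vertices of a seed gives a *subalgebra*, that is, a face of the generalized Stasheff polytope.

Let $V\subset (K^\times/\mathbb C^\times)\otimes\mathbb Q$ be spanned by all $x$ and $1+x$, with $x$ an $\mathcal X$-coordinate. We use the following known facts.

- **(F1)** The seeds containing a given set of cluster variables are connected by mutations fixing that set. Pairwise compatible variables lie in a common seed [8].
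- **(F2)** Cluster variables are distinct primes of the upper cluster algebra. Relative to any seed, with $\mathcal X$-coordinates $y_i$, the $F$-polynomials $F_a$ of the variables outside that seed are distinct, irreducible over $\mathbb C$, and have constant term one [9, 10]. By the separation formulas [11], the $y_i$ and $F_a$ form a basis of $V$, and the coefficient of $F_a$ in $u\in V$ is the exponent $\nu_a(u)$ of $a$ in $u$.
- **(F3)** $\mathcal X$-coordinates are in bijection with ordered exchange pairs [9].

### 2.2 Integrability and locality

We write $u\wedge v=u\otimes v-v\otimes u$ and $\{x\}_2=(1+x)\wedge x$. The $\{x\}_2$ span a space $\mathrm B_2\subset\Lambda^2V$, and $\{1/x\}_2=-\{x\}_2$.

A cluster function in the sense of [2] has cobracket components $\beta\in\Lambda^2\mathrm B_2$ and $\sum_x\{x\}_3\otimes v_x$, a finite sum over $\mathcal X$-coordinates with $v_x\in V$. The integrability condition is the equation
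$$\beta=\sum_x\{x\}_2\otimes(x\wedge v_x)\qquad\text{in }\mathrm B_2\otimes\Lambda^2V.\tag{2.2}$$
Let $\mathcal N$ be the space of $\beta\in\Lambda^2\mathrm B_2$ for which (2.2) is solvable.

A *square* is a pair $x,y$ of $\mathcal X$-coordinates in one seed with no arrow between them. We call $\beta$ *local* if it is a combination of terms $\{x\}_2\wedge\{y\}_2$ over squares. The local elements of $\mathcal N$ form a subspace $\mathcal N^{\rm loc}$.

The conjecture of [2] also asks for the $\mathrm B_3\otimes\mathbb C^*$ component to be local. We do not need this hypothesis for (A). The example in (C) satisfies it, as does every sum of $A_2$ functions.

For a cluster variable $a$ define $\iota_a(u\wedge v)=\nu_a(u)v-\nu_a(v)u$. Since $1+x_k=a_ka_k'/M_-$, we have
$$\iota_a\{x\}_2=\begin{cases}x & a\text{ is in the exchange pair of }x,\\ -m\,(1+x^{\pm1}) & \nu_a(x)=\pm m,\ m>0,\\ 0&\text{otherwise.}\end{cases}\tag{2.3}$$
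We put $\Phi_{a,a'}=\iota_a\otimes\iota_{a'}$.

## 3 The $A_2$ and $A_3$ functions

### 3.1 The $A_2$ function as an area

To each seed $s$ attach the element $\omega_s=\frac12\sum b_{ij}\,a_i\wedge a_j$, with frozen variables included. This is the $K_2$ form on which Goncharov and Rudenko base their construction of cluster polylogarithms [12]. If $s'$ is the mutation of $s$ at the coordinate $x$, then (2.1) and the mutation rule for $b_{ij}$ give
$$\omega_{s'}-\omega_s=-x\wedge(aa')+M_+\wedge M_-=\{x\}_2 .$$
By sign coherence [10], no terms joining two frozen variables are ever created.

Let $P$ be an oriented pentagonal face, with edges $x_1,\dots,x_5$ starting at the seeds $s_1,\dots,s_5$. Its area is
$$\alpha(P)=\sum_i\omega_{s_i}\wedge\omega_{s_{i+1}}=\sum_i\omega_{s_i}\wedge\{x_i\}_2=\sum_{i<j}\{x_i\}_2\wedge\{x_j\}_2 .\tag{3.1}$$
Averaging the last expression over cyclic shifts shows that $-5\alpha(P)=\sum_{i,j}j\{x_i\}_2\wedge\{x_{i+j}\}_2$. This is the $A_2$ function of [2].

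We extend $\alpha$ linearly to combinations $z$ of pentagons. We also define $\partial P=\sum_i[x_i]$, where the $[x]$ are formal symbols subject only to $[1/x]=-[x]$.

### 3.2 The locality criterion

Statement (B) says that
$$\alpha(z)\ \textit{is local if and only if}\ \partial z=0.\tag{3.2}$$

Reversing an edge changes the sign of its term in (3.1). After choosing one of $x,1/x$ for each coordinate, we may therefore write
$$\alpha(z)=\sum_x\Big(\sum_s n_{s,x}\,\omega_s\Big)\wedge\{x\}_2,\qquad \partial z=\sum_x\lambda_x[x],\qquad\lambda_x=\sum_sn_{s,x},$$
where $s$ runs over seeds containing $x$.

Suppose that every $\lambda_x$ vanishes. The inner sum is then a combination of differences $\omega_s-\omega_{s'}$. Both seeds contain the same variable at $x$ and the same neighbors. By (F1) they are joined by mutations at vertices not adjacent to $x$. Each such mutation contributes a term $\{y\}_2$ for which $x,y$ is a square, so $\alpha(z)$ is local.

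Conversely, let $x$ have exchange pair $(a,a')$. A term $\omega_s\wedge\{x'\}_2$ can contain the incompatible variables $a,a'$ in opposite factors only if they form the exchange pair of $x'$. By (F3) this forces $x'=x$. Since $\iota_a\omega_s=-x$, we get
$$\Phi_{a,a'}\,\alpha(z)=-\lambda_x\,x\otimes x .$$
For a square, each variable in one factor of $\{x\}_2\wedge\{y\}_2$ is compatible with each variable in the other. So $\Phi_{a,a'}$ kills local elements, and locality implies $\lambda_x=0$. This proves (3.2).

### 3.3 Polygons

In type $A_n$ the seeds are the triangulations of an $(n+3)$-gon. Let $[v_0v_1v_2v_3]$ denote the coordinate of the flip $v_0v_2\to v_1v_3$. Going around the five flips of a pentagon gives
$$\partial[v_0\cdots v_4]=\sum_i(-1)^i[v_0\cdots\widehat{v_i}\cdots v_4].$$
Thus $\partial$ is the simplicial boundary. The $A_3$ function is the unique local combination of the six pentagons of a hexagon [2]. By (3.2) it is, up to scale,
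$$\sum_{i=0}^5(-1)^i\,\alpha[v_0\cdots\widehat{v_i}\cdots v_5].\tag{3.3}$$
A simplex is acyclic, so in type $A_n$ every local sum of $A_2$ functions is a sum of $A_3$ functions.

In Plücker coordinates, $\omega_s$ is a sum over the triangles $t$ of the triangulation. Up to an overall sign, a triangle with sides $a,b,c$ in cyclic order contributes $\omega_t=a\wedge b+b\wedge c+c\wedge a$.

In a pentagon, let $e_i$ be the ear with vertices $i-1,i,i+1$. The fan at vertex $i$ consists of $e_{i-1}$, $e_{i+1}$ and the triangle $(i,i+2,i+3)$, and it is adjacent to the fans at $i\pm2$. Substituting in (3.1) gives
$$\alpha(P)=\pm2E(P)+\cdots,\qquad E(P)=\sum_i\omega_{e_{i-1}}\wedge\omega_{e_{i+1}},\tag{3.4}$$
where each omitted term involves at most four vertices. The sign is the same for all counterclockwise pentagons.

In a polygon the $\omega_t$ are independent, and a pair of ears in (3.4) determines $P$. Hence the $A_2$ functions of $A_n$ are independent. They span a space of dimension $\binom{n+3}5$, and its local subspace has dimension $\binom{n+2}5$.

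## 4 Cluster polylogarithms in finite type

In this section the cluster algebra $\mathcal C$ has simply laced finite type. The letter $\mathcal S$ stands for either $\mathcal N$ or $\mathcal N^{\rm loc}$.

The space $\mathcal S$ vanishes in rank at most one, and it is additive over the components of a disconnected quiver. Indeed, if $V=V'\oplus V''$, the right side of (2.2) has no component in $\mathrm B_2'\otimes\Lambda^2V''$. So $\beta$ has no mixed part, and (2.2) can be projected to each summand.

### 4.1 Limits to facets

For a cluster variable $d$, let $\mathcal C_d$ be the subalgebra obtained by freezing $d$. Choose a seed containing $d$, with coordinate $y_d$ at $d$. For $u\in K^\times$, let $\rho_d(u)$ be the leading term of $u$ as $y_d\to0$, including the power of $y_d$. Let $\theta_d(u)$ be that power.

By (F1) these do not depend on the seed. On $V$, the map $\rho_d$ sets $y_d=0$ in the $F$-polynomials. In particular, $\rho_d$ and $\rho_e$ commute when $d$ and $e$ are compatible.

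We first show that *the coordinates $x_j$ of a seed which have $\theta_d(x_j)=0$ are sent by $\rho_d$ to coordinates of one seed of $\mathcal C_d$, with the same arrows between them.*

Take the initial seed to contain $d$. A seed $s$ is a chamber of the scattering diagram [13], and its inward normals are the $c$-vectors $c_j$. One has $x_j=q_s(y^{c_j})$. Here $q_s$ is the ordered product of the automorphisms $y^\gamma\mapsto y^\gamma(1+y^c)^{\pm b(c,\gamma)}$ over the walls crossed on the way to $s$, and $c\ge0$ is the normal of the wall. The arrows of $s$ are given by $b(c_i,c_j)$, and $\theta_d(x_j)$ is the $d$-component of $c_j$.

Setting $y_d=0$ removes the walls whose normal has nonzero $d$-component. By Muller's theorem [14, Thm. 33], what remains is the pullback of the diagram of $\mathcal C_d$. So $s$ lies in the pullback of a chamber $t$, and $q_s$ becomes $q_t$. Each facet of $s$ with $\theta_d(x_j)=0$ lies in a facet of $t$ with the same normal. This proves the claim.

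If instead $\theta_d(x)\ne0$, then $\rho_d(1+x)$ is $1$ or $\rho_d(x)$, so $\rho_d\{x\}_2=0$. Induction on mutations now gives $\rho_dV\subset V(\mathcal C_d)\oplus\mathbb Q\,y_d$. Apply $\rho_d$ to (2.2) and discard the terms containing $y_d$. We obtain
$$\rho_d\ \textit{is a projection of}\ \mathcal S(\mathcal C)\ \textit{onto}\ \mathcal S(\mathcal C_d).\tag{4.1}$$

The leading terms $\rho_d(y_i)$ of the coordinates of *any* seed are algebraically independent. This is clear for a seed containing $d$, and it is preserved by the triangular formulas (2.1). Consequently $\rho_d(u)$ is obtained by substituting $\rho_d(y_i)$ for $y_i$ in the initial form $\mathrm{in}_d(u)$. This is the ratio of the lowest-weight parts of the numerator and denominator of $u$, with weights $\theta_d(y_i)$.

In particular, $\rho_d$ and $\mathrm{in}_d$ kill the same tensors, and $\mathrm{in}_d(x)$ is non-constant for every $\mathcal X$-coordinate $x$.

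### 4.2 Quiver representations

Take an initial seed whose quiver $Q$ is a Dynkin quiver. Every cluster variable belongs to such a seed. We use the standard dictionary [10, 15].

- The non-initial variables are the indecomposable representations $M$, and $F_M=\sum_\gamma\chi(\mathrm{Gr}_\gamma M)\,y^\gamma$ counts subrepresentations.
- $M$ and $N$ are compatible when $M\oplus N$ is rigid. $M$ is compatible with the initial variable $k$ when $M_k=0$.
- $M$ and the initial variable $k$ form an exchange pair when $\dim M_k=1$. If two representations form an exchange pair, they can be ordered so that there is a non-split sequence $0\to a\to E\to a'\to0$ with $a\oplus E$ rigid.
- Mutation at a sink $k$ is the reflection functor. The simple projective $S_k$ becomes initial, and the old initial variable $k$ becomes the simple injective at $k$.

In terms of the Euler form,
$$\theta_M(y^\gamma)=-\langle M,\gamma\rangle.\tag{4.2}$$
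For $M=S_k$ with $k$ a sink, this follows directly from (2.1). For $M\ne S_k$ one has $-\langle M,S_k\rangle\ge0$, and then (2.1) acts on the weights by the simple reflection at $k$. This reflection intertwines the Euler forms of the two quivers. Every $M$ becomes simple projective after finitely many such steps, so (4.2) holds in general.

Let $d^\perp=\{N:\mathrm{Hom}(d,N)=\mathrm{Ext}^1(d,N)=0\}$. This is the representation category of a Dynkin quiver of rank $n-1$. Every rigid representation with fewer than $n$ distinct summands lies in some $d^\perp$ [16].

Initial forms are given by a case of Fei's formula for faces of $F$-polynomials [17]:
$$\mathrm{in}_dF_N=y^{\gamma}\,\overline F_{N^d}.\tag{4.3}$$
Here $N^d\in d^\perp$ is a subquotient of $N$, additive in $N$, and $\overline F$ is the $F$-polynomial computed inside $d^\perp$. If $N\in d^\perp$, then $N^d=N$ and $\gamma=0$.

To see this, let $t\subset N$ be the sum of the images of all maps from $d$. For $U\subset N$ we have $\langle d,U\rangle\le\dim\mathrm{Hom}(d,N)$, with equality exactly when $t\subset U$ and $\mathrm{Ext}^1(d,U)=0$. There is a largest such $U$, say $\bar t$. The maximizers are then in bijection with the subobjects of $N^d=\bar t/t$ in $d^\perp$, which gives (4.3).

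By (F2) applied to $d^\perp$, the $y_i$ and the $\overline F_N$, for indecomposable $N\in d^\perp$, are multiplicatively independent.

Finally, *$N^d$ is rigid if $N$ is.* Suppose $0\to T\to R\to F\to0$ is exact, with $R$ rigid and $\mathrm{Hom}(T,F)=0$. Then $\mathrm{Ext}^1(T,T)$ embeds in $\mathrm{Ext}^1(T,R)$, which is a quotient of $\mathrm{Ext}^1(R,R)=0$. So $T$ is rigid, and dually so is $F$. Apply this to $\bar t\subset N$, and then to $t\subset\bar t$.

### 4.3 A vanishing theorem

We begin with a restriction on incompatible letters:
$$\begin{gathered}\textit{if }\beta\in\mathcal N\textit{ and }a,a'\textit{ are incompatible, then }\Phi_{a,a'}\beta=0\\ \textit{unless they are the exchange pair of some }x,\textit{ in which case }\Phi_{a,a'}\beta\in\mathbb Q\,x\otimes x.\end{gathered}\tag{4.4}$$

Let $V_a\subset V$ consist of the elements involving only variables compatible with $a$. Let $U_a\subset V$ be spanned by the monomials equal to $\pm1$ on the divisor $a=0$. By (2.3), $\Phi_{a,a'}\beta\in U_a\otimes U_{a'}$.

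If $\iota_a\{x\}_2\ne0$, then $x\in V_a$, so $\nu_{a'}(x)=0$. Therefore (2.2) gives
$$\Phi_{a,a'}\beta=-\sum_x\nu_{a'}(v_x)\,\iota_a\{x\}_2\otimes x\ \in\ V\otimes V_a .$$
By the antisymmetry of $\beta$, it follows that $\Phi_{a,a'}\beta\in(U_a\cap V_{a'})\otimes(U_{a'}\cap V_a)$.

Choose a Dynkin seed with $a'$ at vertex $k$. A monomial in $U_a\cap V_{a'}$ has the form $y_k^cR$ with $R$ independent of $y_k$, and it equals $\pm1$ on $F_a=0$. Since $F_a$ depends on $y_k$, the monomial is constant if $c=0$. So $U_a\cap V_{a'}$ has dimension at most one.

Suppose it is nonzero. Then the roots $r_1,\dots,r_m$ of $F_a$ in $y_k$ differ by roots of unity. The coefficient of $y_k^1$ in $F_a$ is nonzero, because $a$ has a subrepresentation of dimension one at $k$, and Dynkin quiver Grassmannians have cell decompositions [18]. Hence $\sum 1/r_i$ is a nonzero rational function of the other coordinates, and so $r_1$ is rational too.

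Irreducibility of $F_a$ forces $m=1$. Thus $a,a'$ is an exchange pair, and its coordinate $x$ spans both $U_a\cap V_{a'}$ and $U_{a'}\cap V_a$. This proves (4.4).

Let $\mathcal S^0(Q)\subset\mathcal S(\mathcal C)$ be the common kernel of the $\rho_d$, for all indecomposable representations $d$ of $Q$. The key statement is
$$\mathcal S^0(Q)=0\quad\textit{if}\quad n\ge5.\tag{4.5}$$

Let $\beta\in\mathcal S^0(Q)$. We first show that $\Phi_{a,a'}\beta=0$ for all incompatible representations $a,a'$. If not, choose a counterexample with $\dim a+\dim a'$ maximal.

By (4.4) it is an exchange pair, so we have $0\to a\to E\to a'\to0$ with $a\oplus E$ rigid. Distinct roots have inner product at most one, so
$$\dim\mathrm{End}\,E=\langle E,E\rangle=2+\langle a,a'\rangle+\langle a',a\rangle\le3 .$$
Thus $a\oplus E$ has at most four summands and lies in some $d^\perp$. The cokernel $a'$ lies there too.

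Contract $\mathrm{in}_d\beta$ with the coefficients of $\overline F_a$ in the first factor and of $\overline F_{a'}$ in the second. By (4.3) the result is
$$\sum_{M,M'}[M^d:a]\,[M'^d:a']\ (\mathrm{in}_d\otimes\mathrm{in}_d)\,\Phi_{M,M'}\beta,$$
where the brackets denote multiplicities as direct summands.

Compatible pairs $M,M'$ do not contribute, because $(M\oplus M')^d$ is rigid. Every other contributing pair has larger total dimension than $(a,a')$, unless it equals $(a,a')$. By maximality, the sum is a nonzero multiple of $\mathrm{in}_d(x)\otimes\mathrm{in}_d(x)$. This contradicts $\mathrm{in}_d\beta=0$.

Now expand $\beta$ in the basis $y_i,F_M$. In each term the representations are pairwise compatible. Across the two factors we have just shown this, and within one factor it holds for every $\{x\}_2$.

If $\beta\neq0$, choose a term whose representations have maximal total dimension. There are at most four of them, so they lie in some $d^\perp$. By (4.3), $\mathrm{in}_d$ maps the terms with all representations in $d^\perp$ injectively. It strictly lowers the total dimension of every other term. The chosen term therefore survives, again contradicting $\mathrm{in}_d\beta=0$. This proves (4.5).

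### 4.4 Gluing the facets

A subcategory is *wide* if it is closed under kernels, cokernels and extensions. Each wide subcategory $\mathcal W$ is the representation category of a Dynkin quiver. We show that $\sigma(\mathcal W)=\dim\mathcal S^0(\mathcal W)$ depends only on its Dynkin type, and that
$$\mathcal S(\mathcal C)=\mathcal S^0(Q)+\sum_d\mathcal S(\mathcal C_d),\qquad\dim\mathcal S(\mathcal C)=\sum_{\mathcal W}\sigma(\mathcal W).\tag{4.6}$$
The argument runs through sink mutations, in the manner of the Cambrian recursion for clusters and noncrossing partitions [19, 20].

Call a set $I$ of indecomposables *closed* if $M\in I$ and $\mathrm{Hom}(M,N)\ne0$ imply $N\in I$. Let $\mathcal S_I(Q)$ be the common kernel of the $\rho_M$ with $M\in I$.

If $I$ is not everything, it omits some simple projective $S_k$. Mutate at $k$ to get $Q'$, and let $I'$ be $I$ together with the old initial variable $k$. This set is closed for $Q'$, since the new member is simple injective. Put $I_k=\{M\in I:M_k=0\}$. We claim that
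$$0\to\mathcal S_{I'}(Q')\to\mathcal S_I(Q)\xrightarrow{\ \rho_k\ }\mathcal S_{I_k}(Q\setminus k)\to0\tag{4.7}$$
is exact, and is split by the inclusion of the subalgebra.

The map $\rho_k$ has the stated target because it commutes with $\rho_E$ for $E\in I_k$. Its kernel is $\mathcal S_{I'}(Q')$ by definition. It remains to show that $\rho_Mg=0$ whenever $g\in\mathcal S_{I_k}(Q\setminus k)$ and $M\in I$.

There is a sequence $0\to S_k^m\to M\to\overline M\to0$ with $\overline M_k=0$. The quotient $\overline M=\bigoplus E^{m_E}$ is nonzero, and it is rigid by the last argument of section 4.2. Its summands lie in $I_k$ because $I$ is closed. By (4.2), $\theta_M(y_j)=\sum m_E\,\theta_E(y_j)$ for $j\ne k$.

Choose a seed $t$ of $\mathcal C_k$ containing all these $E$. Consider the valuation that gives weight $m_E$ to the coordinate of $t$ at $E$, and weight zero to the others. By (F2) it equals $\sum m_E\theta_E$ on $\mathcal X$-coordinates, so it agrees with $\theta_M$ on the $y_j$. Both valuations obey the tropical form of (2.1), so they agree on the coordinates of $t$ as well.

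In the seed $t$, therefore, $\mathrm{in}_M$ sets the coordinates at all the $E$ to zero in the $F$-polynomials. Hence $\rho_Mg=\rho_M\rho_Eg=0$, and (4.7) is proved.

Start from $I=\emptyset$ and iterate. In the derived category, each step replaces an indecomposable by its shift. The process ends when all of them have been shifted, so the last quiver is again $Q$. This gives the first equation of (4.6).

For the second, we prove
$$\dim\mathcal S_I(Q)=\sum\sigma(\mathcal W),$$
summed over those $\mathcal W$ contained in no $M^\perp$ with $M\in I$. We use induction on $n$ and descending induction on $|I|$. If $I$ is everything, only the whole category occurs.

The derived equivalence identifies the wide subcategories of $Q$ and $Q'$, preserving their types. Those in the sum which are not contained in $S_k^\perp=\mathrm{rep}(Q\setminus k)$ are exactly the ones counted for $I'$. For $\mathcal W\subset S_k^\perp$, we have $\mathcal W\subset M^\perp$ if and only if $\mathcal W\subset\overline M^\perp$. So the remaining ones are exactly those counted for $I_k$, in agreement with (4.7).

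The case $I=\emptyset$ expresses $\dim\mathcal S^0(Q)$ through quantities that depend only on the type. This closes the induction.

### 4.5 Spanning sets and dimensions

By (4.5), (4.6) and additivity over components, $\mathcal S(\mathcal C)$ is the sum of the spaces attached to its subalgebras of types $A_2$, $A_3$, $A_4$ and $D_4$. We now use two published computations.

1. For these four types, $\mathcal N$ is spanned by $A_2$ functions [2, sec. 3].
2. For $E_6$, the $A_2$ functions span a space of dimension 448. Its local subspace has dimension 195 and is spanned by $A_3$ functions [2, sec. 5], [3, sec. 4.2].

The first immediately gives the first half of (A).

By additivity, $\sigma$ vanishes on disconnected types. Type $A_n$ has $\binom{n+1}{r+1}$ wide subcategories of type $A_r$. So (4.6) and the dimensions in section 3.3 give
$$\sigma(A_2),\ \sigma(A_3),\ \sigma(A_4)=\begin{cases}1,\ 2,\ 1&\text{for }\mathcal N,\\0,\ 1,\ 1&\text{for }\mathcal N^{\rm loc}.\end{cases}$$

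With the counts in the appendix, the $E_6$ data read
$$448=96+2\cdot135+60+22\,\sigma(D_4),\qquad195=135+60+22\,\sigma(D_4),$$
for $\mathcal N$ and $\mathcal N^{\rm loc}$ respectively. Hence $\sigma(D_4)$ is $1$ for $\mathcal N$ and $0$ for $\mathcal N^{\rm loc}$.

In particular, by (4.6), every local function of $D_4$ comes from proper subalgebras. Local functions in types $A_2$, $A_3$ and $A_4$ are spanned by $A_3$ functions, by section 3.3. This completes the proof of (A).

Writing $N_T$ for the number of wide subcategories of type $T$, we have shown
$$\dim\mathcal N=N_{A_2}+2N_{A_3}+N_{A_4}+N_{D_4},\qquad\dim\mathcal N^{\rm loc}=N_{A_3}+N_{A_4}.\tag{4.8}$$
Explicitly:

| | $\dim\mathcal N$ | $\dim\mathcal N^{\rm loc}$ |
|---|---|---|
| $A_n$ | $\binom{n+3}5$ | $\binom{n+2}5$ |
| $D_n$ | $(n+3)\binom{n+1}4-\binom{n-1}3$ | $(n+3)\binom n4+\binom{n-1}2-\binom{n-1}3$ |
| $E_6$ | 448 | 195 |
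| $E_7$ | 1512 | 756 |
| $E_8$ | 5408 | 3003 |

## 5 A local function on the five-punctured sphere

### 5.1 The function

We recall the cluster algebra of the sphere with five punctures [21, 22]. Its cluster variables are tagged arcs, each end being plain or notched.

Every seed has the form $T^\epsilon$. Here $T$ is an ideal triangulation, and $\epsilon\in\{\pm1\}^5$ records the punctures at which the tags are reversed. A loop enclosing a single puncture stands for the enclosed radius with the opposite tag at that puncture.

After dropping frozen variables, $\omega_{T^\epsilon}=\sum_t\omega_t$, up to an overall sign. In this sum such a loop is read as the product of the two taggings of its radius.

Place the punctures on the equator and let $P_0$ be the northern hemisphere, an ideal pentagon. With $\mathrm{sgn}\,\epsilon=\prod_p\epsilon_p$, define
$$f=\sum_{\epsilon\in\{\pm1\}^5}\mathrm{sgn}\,\epsilon\ \,\alpha(P_0^\epsilon).\tag{5.1}$$

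Each quadrilateral of $P_0$ omits one puncture $p$. Its exchange pair does not depend on $\epsilon_p$, and by (F3) neither does its $\mathcal X$-coordinate. The boundary terms thus cancel in pairs, and $f$ is local by (3.2).

To prove (C), we construct a linear functional which kills every $A_3$ function but not $f$.

### 5.2 Detecting pentagons

*Every pentagonal face is of the form $P^\epsilon$, for an ideal pentagon $P$ whose vertices and sides may be identified.* Indeed, let two arcs of $T^\epsilon$ be joined by a single arrow. By changing $\epsilon$ at enclosed punctures, we may assume that neither is the radius of a self-folded triangle. They then share exactly one triangle, since two shared triangles would give zero or two arrows. Their three triangles form $P$.

Call $P$ *generic* if its five vertices are distinct.

Define a linear map $\Psi$ on terms $(a\wedge b)\otimes(c\wedge d)$ of tagged arcs. Suppose the four arcs touch all five punctures, and all their ends at each puncture $p$ carry the same tag $\epsilon_p$. Then $\Psi$ erases the tags and multiplies by $\mathrm{sgn}\,\epsilon$. All other terms, including those with frozen variables, are sent to zero.

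Reversing the tags at one puncture changes the sign of $\Psi$. A non-generic pentagon omits a puncture, and its area, with frozen variables dropped, is invariant under reversal there. Together with (3.4), this gives
$$\Psi\,\alpha(P^\epsilon)=\begin{cases}\pm2\,\mathrm{sgn}\,\epsilon\ E(P)&P\text{ generic},\\0&\text{otherwise},\end{cases}\tag{5.2}$$
with a fixed sign for counterclockwise pentagons.

*The $E(P)$, for generic $P$, are linearly independent.* We show this in two steps.

First, the $\omega_t$ are independent for triangles $t$ with three distinct vertices. A term $a\wedge b$ of $\omega_t$ occurs for exactly two triangles, one on each side of the path $a\cup b$.

Fix a side $c$ of $t$ and let $h$ be the half twist about $c$. The triangles $h^j(t)$, $j\in\mathbb Z$, are distinct, because $h^2$ is a Dehn twist about an essential curve crossing the other two sides. Consecutive triangles share $c$ and one more side, and hence share a term.

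Suppose $t$ occurred in a finite linear relation, and take the largest $j$ for which $h^j(t)$ occurs. The term it shares with $h^{j+1}(t)$ could not cancel.

Second, a term $\omega_t\wedge\omega_{t'}$ of $E(P)$ occurs for exactly two pentagons. The middle triangle can be inserted on either side of the common vertex of $t$ and $t'$.

Fix an ear $t$ of $P$ and the side $c$ joining the other two punctures. The complement of $t\cup c$ is an annulus. The pentagon consists of $t$ and a quadrilateral strip crossing this annulus from a side of $t$ to $c$.

Slide the foot of the strip to the next side of $t$. This produces a pentagon sharing a pair of ears with $P$. Three successive slides give a Dehn twist about the annulus, so we obtain an infinite chain of distinct pentagons. As before, the last member of the chain occurring in a finite relation would leave an uncancelled term. This proves the independence.

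### 5.3 The obstruction

Label the punctures $1,\dots,5$. For a generic pentagon, let $\mathrm{sgn}\,P$ be the sign of the permutation obtained by reading its vertices counterclockwise. This is well defined, because a 5-cycle is even.

By the independence just proved, there is a linear functional $\kappa$ with $\kappa(E(P))=\mathrm{sgn}\,P$. From (5.1) and (5.2),
$$\kappa\Psi(f)=\pm64\ne0 .$$

Now consider any $A_3$ subalgebra. If it has no generic pentagon, $\Psi$ kills its $A_3$ function.

Otherwise, it is obtained from a generic face $P^\epsilon$ by unfreezing one more arc. The complement of $P$ is another pentagon, whose diagonals are not joined by arrows to those of $P$. So the unfrozen arc is a side of $P$. The subalgebra therefore consists of the triangulations of an ideal hexagon $[v_0\cdots v_5]$, all with tags $\epsilon$.

Exactly two of its vertices coincide, say $v_i=v_j$ with $i<j$. In (3.3), only the pentagons omitting $v_i$ or $v_j$ are generic. Their vertex lists differ by a cycle of length $j-i$. So $\kappa\Psi$ of the $A_3$ function is proportional to
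$$(-1)^i+(-1)^j(-1)^{j-i-1}=0 .$$

Thus $\kappa\Psi$ kills every $A_3$ function and does not kill $f$. This proves (C).

## 6 Conclusion

In simply laced finite type, every weight-four cluster function comes from subalgebras of rank at most four. This is why the observations of [2] in small algebras persist for the infinite families $A_n$ and $D_n$, and for $E_7$ and $E_8$.

For a general quiver, local sums of $A_2$ functions are exactly the areas of cycles of pentagons, while $A_3$ functions are the areas of boundaries. The five-punctured sphere shows that these two spaces can differ. Its extra function arises from the two taggings available at each puncture, which are also responsible for the nontrivial topology of the tagged arc complexes of closed surfaces [21].

We do not know whether $A_2$ functions span $\mathcal N$ for every quiver. For $\mathrm{Gr}(4,n)$ with $n\ge8$, the conjecture of [2] would follow from that statement together with a combinatorial one: that every cycle of pentagons is a sum of boundaries of $A_3$ faces. Section 5 shows that a proof of the latter must use some property special to these algebras.

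## A Counting wide subcategories

Wide subcategories correspond to noncrossing partitions, with types preserved [20]. Those belonging to a conjugacy class of parabolic subgroups $W_T$ are counted by the Kreweras number [23]
$$\frac{\prod_i(h+1-e_i)}{[N(W_T):W_T]} .$$
Here $h$ is the Coxeter number, $N(W_T)$ is the normalizer, and the $e_i$ are the Orlik-Solomon exponents of the flat fixed by $W_T$.

For the exceptional types, each entry below lists the exponents, the index, and $N_T$ in bold.

| | $A_2$ | $A_3$ | $A_4$ | $D_4$ |
|---|---|---|---|---|
| $E_6$ | 1,4,5,5; 72; **96** | 1,3,4; 8; **135** | 1,3; 2; **60** | 1,2; 6; **22** |
| $E_7$ | 1,5,7,8,9; 1440; **231** | 1,5,5,7; 96; **441** | 1,4,5; 12; **315** | 1,3,5; 48; **84** |
| $E_8$ | 1,7,11,13,14,17; 103680; **595** | 1,7,9,11,13; 3840; **1485** | 1,7,8,9; 240; **1518** | 1,5,7,11; 1152; **325** |

In $D_n$, the flats where exactly $r+1$ coordinates agree up to sign contribute $(n+r-1)\binom{n-1}r$ subcategories of type $A_r$. The flats where exactly $r$ coordinates vanish contribute $\binom{n-1}{r-1}$ of type $D_r$. Since $D_3=A_3$, this gives
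$$N_{A_2}=(n+1)\tbinom{n-1}2,\quad N_{A_3}=(n+2)\tbinom{n-1}3+\tbinom{n-1}2,\quad N_{A_4}=(n+3)\tbinom{n-1}4,\quad N_{D_4}=\tbinom{n-1}3 .$$
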